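\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\F{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\cM{\mathcal{M}}
\def\cH{\mathcal{H}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cO{\mathcal{O}}
\def\cV{\mathcal{V}}
\def\cG{\mathcal{G}}
\def\RH{\mathcal{RH}}
\def\SH{\mathcal{SH}}
\def\CH{\mathrm{CH}}
\def\Mod{\mathrm{Mod}}
\def\Sp{\mathrm{Sp}}
\def\Rel{\mathrm{Rel}}
\def\cut{\mathrm{cut}}
\def\ba{\mathbf{a}}
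\def\bb{\mathbf{b}}
\def\bs{\mathbf{s}}
\def\by{\mathbf{y}}

\title{The Hyperelliptic Classes in the Chow Rings of the Moduli Stacks of Curves with Level Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the moduli stack $\cM_g[2]$ of genus $g$ curves with level two structure, the hyperelliptic locus has $|\Sp_{2g}(\F_2)|/(2g+2)!$ components. We prove that, after discarding a proportion $O(g^{-1/2})$ of them, their classes are linearly independent, even in cohomology. Thus $\CH^{g-2}(\cM_g[2])$ has rank at least $2^{2g^2-O(g\log g)}$, while its tautological part has rank one. We prove a similar asymptotic independence in fixed genus, along every residual tower of covers of $\cM_g$. As an application of the method, we find all linear relations among the components of the hyperelliptic locus in the moduli stacks of Prym pairs and of spin curves of odd genus. The main intermediate result is a construction of holomorphic forms of top degree on many double covers of $M_{0,N}$.
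\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the contribution of hyperelliptic curves to the Chow rings of the finite \'etale covers of $\cM_g$.

Since the work of Mumford \cite{Mum83}, Chow rings of moduli stacks of curves have mostly been computed by stratification, and the hyperelliptic locus $\cH_g$ is the first stratum. Two things must be known about it: its own Chow ring, and the image of that ring in the Chow ring of the ambient stack. For $\cM_g$, with rational coefficients, the image is the line spanned by $[\cH_g]$. By theorems of Looijenga \cite{Loo95} and Faber \cite{Fab97}, this line is the whole top graded piece $R^{g-2}(\cM_g)$ of the tautological ring.

On a cover of $\cM_g$ the hyperelliptic locus is usually disconnected. For the stack $\cR_g$ of Prym pairs, and for spin curves of odd genus, the first of the two questions has been answered with integral coefficients by Cela--Iribar L\'opez \cite{CIL24} and in the series of Cela--Landi \cite{CLI,CLII}. Rationally, the Chow ring of each component is spanned by its fundamental class, so the second question asks for the linear relations among the classes of the components. In low genus these classes are all proportional. This is classical for the $36$ theta-null divisors of genus $3$. For $\cR_g$ with $g\leq6$ it is part of the work of Carasca and Redigolo on $\CH^*(\cR_6)$; they point out that their argument stops at $g=7$ \cite[Corollary 2.4 and Remark 2.5]{CR26b}.

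We show that low genus is misleading. When either the genus or the cover is large, the components satisfy almost no relations.

\subsection{Main definitions}

Let $g\geq3$. A subgroup $\Gamma$ of finite index in the mapping class group $\Mod_g$ defines a finite \'etale cover $\cM_\Gamma\to\cM_g$. The hyperelliptic involutions form one conjugacy class in $\Mod_g$, and their fixed loci in Teichm\"uller space are connected and pairwise disjoint. The preimage of $\cH_g$ in $\cM_\Gamma$ is therefore a disjoint union
\[
\bigsqcup_{x\in X_\Gamma}\cH_x
\]
of smooth irreducible substacks of codimension $g-2$, where $X_\Gamma$ is the set of $\Gamma$-conjugacy classes of hyperelliptic involutions.

\begin{definition}
A \emph{relation} on $\cM_\Gamma$ is a function $f\colon X_\Gamma\to\CC$ such that $\sum_x f(x)[\cH_x]=0$ in $H^{2g-4}(\cM_\Gamma)$. We write $\Rel_\Gamma$ for the space of relations, and set
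\[
\varepsilon(\Gamma)=\frac{\dim\Rel_\Gamma}{|X_\Gamma|}.
\]
\end{definition}

The classes $[\cH_x]$ span a space of dimension $(1-\varepsilon(\Gamma))|X_\Gamma|$ in cohomology, and of at least that dimension in the Chow ring.

The kernel of $\Mod_g\to\Sp_{2g}(\Z/\ell)$ gives the stack $\cM_g[\ell]$ of curves with level $\ell$ structure. For $\ell=2$ the set of components is
\[
X=\Sp_{2g}(\F_2)/\mathfrak S_{2g+2},
\]
where the symmetric group permutes the Weierstrass points. By a theorem of A'Campo \cite{AC79}, these components stay irreducible in every even level.

The stack $\cM_g[2]$ covers $\cR_g$ and the stacks $\cS_g^\pm$ of even and odd spin curves. We take these to be rigidified, so that they are finite \'etale over $\cM_g$. As in \cite{CLII}, the components of the hyperelliptic locus of $\cR_g$ are denoted by $\RH_g^n$, for $1\leq n\leq(g+1)/2$. On $\RH_g^n$ the $2$-torsion line bundle is the difference between $n\cdot g^1_2$ and a sum of $2n$ distinct Weierstrass points. In $\cS_g^+\sqcup\cS_g^-$ the components are the loci $\SH_g^k$, for $0\leq k\leq(g+1)/2$, where the theta characteristic has $h^0=k$.

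\subsection{Statements of the main results}

\subsubsection{Curves with level two structure}

\begin{theorem}\label{thm: level two}
There is an absolute constant $C$ such that, for every $g\geq3$, the classes of the components of the hyperelliptic locus span a subspace of $H^{2g-4}(\cM_g[2])$ of dimension at least
\[
\Big(1-\frac{C}{\sqrt g}\Big)\,\frac{|\Sp_{2g}(\F_2)|}{(2g+2)!}.
\]
The same bound holds in $\CH^{g-2}(\cM_g[2])$, and in every even level.
\end{theorem}

The second factor is the number of components, so the theorem determines the dimension of the span asymptotically.

In a range of low degrees, Putman \cite{Put22} proved that $\cM_g[\ell]$ has the same rational cohomology as $\cM_g$. In the top degree $4g-5$, Fullarton and Putman \cite{FuPu20} found cohomology of size comparable to the degree of the cover. For $\ell=2$, Theorem~\ref{thm: level two} shows that this order of growth is reached already in degree $2g-4$, by algebraic cycles.

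\begin{corollary}\label{cor: Betti}
The space $H^{2g-4}(\cM_g[2])$ and its subspace of algebraic classes both have dimension $2^{2g^2+O(g\log g)}$.
\end{corollary}

\subsubsection{Deep covers in fixed genus}

A bounding pair map is a product $T_cT_{c'}^{-1}$ of Dehn twists about disjoint, non-isotopic, homologous, non-separating curves.

\begin{theorem}\label{thm: deep}
For every $g\geq3$ there is a constant $C_g$ with the following property. If $\Gamma\subseteq\Mod_g$ is normal of finite index, and every bounding pair map has order at least $e$ in $\Mod_g/\Gamma$, then
\[
\varepsilon(\Gamma)\leq C_g/e.
\]
In particular, $\varepsilon(\Gamma_j)\to0$ for every decreasing sequence of normal subgroups of finite index with trivial intersection.
\end{theorem}

This is in the spirit of the theorems of Millson and Raghunathan \cite{Mil76,MR81} on fixed loci of involutions in arithmetic manifolds.

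\subsubsection{Prym pairs and spin curves of odd genus}

The error terms above cannot be removed, because relations exist in every genus. For Prym pairs and spin curves of odd genus we can list all of them.

\begin{theorem}\label{thm: Prym}
For every $g\geq3$, the following relations hold in $\CH^{g-2}(\cR_g)$:
\begin{align}
(4^g-1)\,[\RH_g^1]&=(g+1)(2g+1)\sum_n\,[\RH_g^n],\label{eqn: first}\\
[\RH_g^1]&=\sum_n\big(g+1-2(g+1-2n)^2\big)[\RH_g^n].\label{eqn: second}
\end{align}
If $g\geq5$ is odd, they form a basis of the space of linear relations among the classes $[\RH_g^n]$, both in the Chow ring and in cohomology. These $(g+1)/2$ classes therefore span a space of dimension exactly $(g-3)/2$.
\end{theorem}

Relation \eqref{eqn: first} is essentially \cite[Lemma 2.3]{CR26b}.

\begin{theorem}\label{thm: spin}
For every $g\geq3$, we have
\begin{equation}\label{eqn: spin}
\sum_{k\,:\,(-1)^k=\pm1}\Big(g+1-8k^2-\frac{(g+1)(2g+1)}{1\pm2^g}\Big)[\SH_g^k]=0
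\end{equation}
in $\CH^{g-2}(\cS_g^\pm)$. If $g\geq5$ is odd, this is the only relation on $\cS_g^\pm$ up to a scalar, both in the Chow ring and in cohomology.
\end{theorem}

We do not determine the relations on $\cR_g$ and $\cS_g^\pm$ for even $g\geq8$; see Remark~\ref{rmk: even}. Theorems~\ref{thm: level two} and~\ref{thm: deep} have no parity restriction.

\subsubsection{The method}

We restrict the hyperelliptic classes to curves obtained by gluing two copies of $\PP^1$ at $g+1$ points and smoothing the nodes. There they become graphs of deck transformations of covers of $M_{0,g+1}$. The idea of turning a locus of double covers into a diagonal is due to Graber and Pandharipande \cite{GP03}. Van Zelm \cite{vZ18} and Arena et al.\ \cite{ACC} combined it with holomorphic forms to find non-tautological classes on $\cM_g$, and Carasca and Redigolo \cite{CR26a} did so for a bielliptic locus in $\cR_g$. In those papers the two halves of the curve have positive genus, and the forms come from modular forms.

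To prove independence we need many more forms than are needed to detect one class. We produce them in \S\ref{sec: auxiliary}, from the positivity of direct images and from explicit monomials. In \S\ref{sec: span}, a second moment estimate over all the degenerations of one component shows that the resulting conditions are almost sufficient.

\subsection*{Convention}
We work over $\CC$. Chow rings have rational coefficients, and cohomology has complex coefficients. Implied constants are absolute. Classes which are independent in our sense are also independent in the integral Chow ring.

\section{Restriction of the hyperelliptic classes to smoothed binary curves}\label{sec: test}

\begin{notation}
We set $N=g+1$, $d=g-2$ and $[N]=\{1,\dots,N\}$. The affine variety $U=M_{0,N}$ has dimension $d$. We write its points as $u=(u_1,\dots,u_N)$, with $(u_1,u_2,u_3)=(\infty,0,1)$, and set $P=\pi_1(U)$. For $I\subset[N]$ with $2\leq|I|\leq N-2$, we denote by $D_I$ the corresponding boundary divisor of $\overline M_{0,N}$ and by $\tau_I\in P$ a loop around it.
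\end{notation}

Write $H^d_!$ for the image of $H^d_c$ in $H^d$.

\begin{definition}
Let $\rho$ be an irreducible representation of $P$ with finite image. We say that $\rho$ is \emph{cuspidal} if $H^d_!(U,\rho)\neq0$.
\end{definition}

Let $U'\to U$ be a finite Galois cover on which $\rho$ becomes trivial. The representation $H^d_!(U')$ is defined over $\Q$, hence self-dual. So $\rho$ is cuspidal if and only if it occurs in $H^d_!(U')$, and the dual of a cuspidal representation is cuspidal.

Choose a relatively compact open set $K\subset U$ whose inclusion is a homotopy equivalence. For $u,v\in K$ and small $t_1,\dots,t_N\in\CC$, plumb $(\PP^1,u)$ to $(\PP^1,v)$ by the equations $z_iw_i=t_i$. Here $z_1=1/z$ and $z_i=z-u_i$ for $i>1$, and the $w_i$ are defined in the same way from $v$. This gives a family of stable curves of genus $g$. Taking all $t_i$ equal to one small $t\neq0$, we get a holomorphic map
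\[
\Phi\colon K\times K\longrightarrow\cM_g.
\]

\begin{lemma}\label{lem: diagonal}
If $t$ is small enough, then $\Phi$ is transverse to $\cH_g$, and $\Phi^{-1}(\cH_g)$ is the diagonal.
\end{lemma}

\begin{proof}
A stable curve lies in $\overline\cH_g$ exactly when it has an involution with isolated fixed points and with quotient of arithmetic genus $0$. This involution is unique, and in the Kuranishi space of the curve $\overline\cH_g$ is its fixed locus \cite[Chapter X, \S3 and Chapter XI, \S6]{ACG}.

Consider the binary curve with parameters $(u,v,0)$. Such an involution acts as $-1$ on $H^1(\cO)$, which is the first cohomology of the dual graph. Since $N\geq3$, it must exchange the two vertices and preserve every edge. Hence $u=v$. Conversely, the plumbing family is a Kuranishi family at $(u,u,0)$, and the exchange of the two components acts on it by $(u,v,t_1,\dots,t_N)\mapsto(v,u,t_1,\dots,t_N)$. Therefore the preimage of $\overline\cH_g$ equals $\{u=v\}$, as an analytic subspace, in a neighbourhood of the compact set $\overline K\times\overline K\times\{0\}$. This subspace is smooth of codimension $g-2$, and so is its slice at $t$.
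\end{proof}

Take a base point on the diagonal. The corresponding surface $S$ is the union of two spheres with holes $S_1$ and $S_2$, glued along curves $\alpha_1,\dots,\alpha_N$. Let $\iota\in\Mod_g$ be the hyperelliptic involution that exchanges $S_1$ and $S_2$. It preserves each $\alpha_i$ and has two fixed points on it. For $p\in P$ put $\bar p=\Phi_*(p,1)\in\Mod_g$. By symmetry, $\Phi_*(1,p)=\iota\bar p\iota$. The class $\bar p$ is supported in $S_1$ and lifts $p$, so that, with a suitable orientation of the loops,
\begin{equation}\label{eqn: twist}
\bar\tau_I=T_{c}\cdot(\text{a product of powers of the }T_{\alpha_i}),
\end{equation}
where $c\subset S_1$ separates the $\alpha_i$ with $i\in I$ from the others. The same holds for the conjugates of $\tau_I$. The twists $T_{\alpha_i}$ commute with $\iota$.

Let $\Gamma$ be normal. Then $\Mod_g$ acts transitively on $X_\Gamma$ and preserves $\Rel_\Gamma$. We let $P$ act on $X_\Gamma$ through $p\mapsto\bar p$, and denote by $x_0\in X_\Gamma$ the class of $\iota$.

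\begin{proposition}\label{prop: test}
Let $\Gamma$ be normal of finite index, and let $Q=P/P'$ be a finite quotient such that $\bar p\in\Gamma$ for all $p\in P'$. For every $f\in\Rel_\Gamma$ and every cuspidal representation $\rho$ of $Q$, we have
\[
\sum_{q\in Q}f(qx_0)\,\rho(q)=0.
\]
\end{proposition}

\begin{proof}
Let $K'\subset U'$ be the covers of $K\subset U$ defined by $P'$. Since $\Gamma$ is normal, it contains $\Phi_*(P'\times P')$. So $\Phi$ lifts to a map $K'\times K'\to\cM_\Gamma$ which sends the diagonal into $\cH_{x_0}$. By equivariance, it sends $\Delta_q=\{(qz,z)\}$ into $\cH_{qx_0}$. Pulling back the relation and using Lemma~\ref{lem: diagonal}, we obtain
\[
\sum_qf(qx_0)[\Delta_q]=0\quad\text{in }H^{2d}(K'\times K').
\]
Pair this with $\alpha\boxtimes\beta$, for $\alpha,\beta\in H^d_c(K')=H^d_c(U')$. The result is
\[
\sum_qf(qx_0)\int_{U'}q^*\alpha\wedge\beta=0.
\]
By Poincar\'e duality, the operator $\sum_qf(qx_0)q^*$ annihilates $H^d_!(U')$. This space contains $\rho$ and its dual.
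\end{proof}

\section{Auxiliary computations on $M_{0,N}$}\label{sec: auxiliary}

In this section we give three sources of cuspidal representations. They are used for Theorems~\ref{thm: level two}, \ref{thm: Prym} and~\ref{thm: deep} respectively.

\subsection{Quadratic characters and graphs}\label{subsec: graphs}

We identify a graph on $[N]$ with its adjacency matrix over $\F_2$. Up to constants, the units on $U$ are the products $\prod_{i<j}(u_j-u_i)^{m_{ij}}$, where $m$ is a symmetric integer matrix with zero diagonal and zero row sums, and the factors containing $u_1$ are omitted. Such a unit has order $m_{ij}$ along $D_{\{i,j\}}$, and the units give all of $H^1(U,\Z)$.

To a character $\chi\colon P\to\{\pm1\}$ we attach the graph whose edges are the pairs $ij$ with $\chi(\tau_{\{i,j\}})=-1$. This graph determines $\chi$. All its degrees are even, and it has an even number of edges. These are $N$ independent conditions, and $H^1(U,\F_2)$ has dimension $\binom N2-N$, so every such graph occurs. Dually, sending $\tau_{\{i,j\}}$ to the edge $ij$ gives
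\begin{equation}\label{eqn: A}
A_N:=H_1(U,\F_2)=\frac{\{\text{graphs on }[N]\}}{\langle\text{stars, the complete graph}\rangle},
\end{equation}
where the star at $i$ consists of all the edges through $i$.

\begin{lemma}\label{lem: forms}
Let $\chi$ be the character of $\sqrt\xi$, where $\xi$ is a unit on $U$. If there is a non-zero rational function $R$ with $\int_{\CC^d}|R|^2/|\xi|<\infty$, then $\chi$ is cuspidal.
\end{lemma}

\begin{proof}
Let $Y$ be a smooth projective compactification of the double cover $U'$, with boundary $E$. The rational form $\omega=R\,du_4\wedge\dots\wedge du_N/\sqrt\xi$ is square integrable, hence holomorphic on $Y$. Its class restricts to zero in $H^d(E)$, because $\dim E<d$ gives $F^dH^d(E)=0$. So $\omega$ and $\bar\omega$ come from $H^d_c(U')$. Since $\int\omega\wedge\bar\omega\neq0$, the class of $\omega$ in $H^d_!(U')$ is not zero. It is anti-invariant.
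\end{proof}

\subsection{A large family of cuspidal characters}

\begin{proposition}\label{prop: many}
There is an absolute constant $\delta>0$ with the following property. Let $N\geq8$, and let $\chi_0$ be the character of the square root of
\[
u_{N-1}(u_{N-1}-1)(u_{N-1}-u_5)\cdot u_N(u_N-1)(u_N-u_4).
\]
Then $\chi_0\psi$ is cuspidal for a proportion at least $\delta$ of the quadratic characters $\psi$ pulled back from $M_{0,N-2}$.
\end{proposition}

We integrate one variable at a time. Let $\bs$ and $\by$ be two sets of variables, possibly empty. A non-zero polynomial $\xi(\bs,\by)$ is called \emph{integrable in $\by$} if, for general $\bs$, there is a non-zero $R\in\CC(\by)$ with $\int|R|^2/|\xi|\,d\by\,d\bar\by<\infty$. This depends only on $\xi$ modulo squares. It means that a smooth projective model of the double cover $w^2=\xi(\bs,\cdot)$ has a non-zero anti-invariant holomorphic form of top degree. The dimension of the space of such forms is constant for $\bs$ in a dense Zariski open set, so it suffices to check the condition on a Zariski dense set.

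We use the theorem of Fujita \cite{Fuj78} in the following form \cite[Theorem III]{Vie83}: if $Z\to C$ is a surjective morphism from a smooth projective variety to a smooth projective curve, then the direct image of $\omega_{Z/C}$ is a nef vector bundle.

\begin{lemma}\label{lem: step}
Let $\xi(\bs,t,\by)$ be integrable in $\by$. Let $\Psi$ be a group, modulo squares, of products of the polynomials $t$, $t-1$ and $t-s_i$. For general $\bs$, let $C\to\PP^1$ be the smooth cover of the $t$-line obtained by adjoining the square roots of the elements of $\Psi$.
\begin{itemize}
\item[(a)] If $C$ has genus at least $2$, then $\xi\psi$ is integrable in $(t,\by)$ for some $\psi\in\Psi$.
\item[(b)] If $\Psi$ contains $t$ and $t-1$, then $\xi\psi\cdot z(z-1)(z-t)$ is integrable in $(t,\by,z)$ for some $\psi\in\Psi$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\Psi$ is finite, it suffices to find $\psi$ for each fixed general $\bs$. Let $\pi\colon Z\to C$ be a smooth projective model of the double cover $w^2=\xi$ of the product of $C$ with the $\by$-space. We choose it equivariantly for the sign of $w$ and for the Galois group of $C\to\PP^1$. The anti-invariant part $\cV$ of $\pi_*\omega_{Z/C}$ is non-zero by hypothesis. By Fujita's theorem, applied to each component of $Z$, it has non-negative degree. For an effective divisor $B$ on $C$, Riemann--Roch gives
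\[
h^0\big(\omega_C\otimes\cV(B)\big)\geq\operatorname{rk}(\cV)\,\big(g(C)-1+\deg B\big).
\]
In case (a), take $B=0$. In case (b), let $B$ be the reduced preimage of $t=\infty$. The ramification index there is $2$, so $\deg B=|\Psi|/2\geq2$. In both cases the right hand side is positive. Hence $\omega_Z(\pi^*B)$ has a non-zero anti-invariant section which is an eigenvector for the Galois group. It has the form
\[
\omega=R(t,\by)\,\frac{dt\wedge d\by}{\sqrt{\xi\psi}},\qquad\psi\in\Psi.
\]
This proves (a).

For (b), put $\lambda(t)=\int_\CC|z(z-1)(z-t)|^{-1}$. This function is continuous away from $0$ and $1$, and grows logarithmically at these two points. It also satisfies $\lambda(t)=|t|^{-1}\lambda(1/t)$. If $\zeta$ is a local parameter at a point of $B$, then $|t|^{-1}$ is comparable to $|\zeta|^2$, which cancels the pole of $|\omega|^2$. Thus $\lambda(t)|\omega|^2$ has at worst logarithmic singularities on $Z$, and its integral is finite. By Fubini's theorem, this is the integral required in (b).
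\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: many}]
For $4\leq k\leq N-2$, let $\Psi_k$ be the group generated modulo squares by the $u_k-u_i$ with $2\leq i<k$. Taking branch points on the $u_k$-line identifies $\Psi_k$ with the group of even subsets of $[k-1]$. Each quadratic character of $M_{0,N-2}$ is the character of $\sqrt{\psi_{N-2}\cdots\psi_4}$ for unique $\psi_k\in\Psi_k$.

We choose $\psi_{N-2},\dots,\psi_6$ in this order, so that $\psi_{N-2}\cdots\psi_k$ is integrable in $(u_k,\dots,u_{N-2})$ at each step. Suppose that $\psi_{N-2},\dots,\psi_{k+1}$ have been chosen, and call $\psi_k$ \emph{bad} if it violates this condition. Two bad choices $\psi,\psi'$ differ in at most four branch points. Otherwise the curve defined by $\Psi=\{1,\psi\psi'\}$ has genus at least $2$, and Lemma~\ref{lem: step}(a), applied to $\psi_{N-2}\cdots\psi_{k+1}\psi$, shows that one of them is not bad. If $k\geq7$, then $\Psi_k$ has an element with six branch points. The proportion of bad choices is then at most
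\[
b_k=\min\Big\{\frac12,\ 2^{2-k}\Big(1+\binom{k-1}2+\binom{k-1}4\Big)\Big\}.
\]
For $k=6$, the whole group $\Psi_6$ defines a cover of degree $16$ with five branch points, which has genus $5$. So at least one of the $16$ choices is not bad.

Finally, apply Lemma~\ref{lem: step}(b) to $\Psi_5$ with $(t,z)=(u_5,u_{N-1})$, and then to $\Psi_4$ with $(t,z)=(u_4,u_N)$. For at least one of the $8\cdot4$ pairs $(\psi_5,\psi_4)$, the hypothesis of Lemma~\ref{lem: forms} holds for $\chi_0\psi$. We can therefore take $\delta=2^{-9}\prod_{k\geq7}(1-b_k)$. This is positive because $\sum b_k$ converges.
\end{proof}

\subsection{Complete bipartite graphs}

\begin{proposition}\label{prop: bipartite}
Let $r,s\geq4$ be even. The character of $\pi_1(M_{0,r+s})$ attached to the complete bipartite graph $K_{r,s}$ is cuspidal.
\end{proposition}

For a symmetric matrix $m$ with zero diagonal and a set $I$ of indices, put
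\[
\cut_m(I)=\sum_{i\in I,\ j\notin I}m_{ij}.
\]
A \emph{weighting of type $(r,s)$} is such a matrix, indexed by $I_1\sqcup I_2$ with $|I_1|=r$ and $|I_2|=s$, whose row sums are all equal to $2$, whose entries between $I_1$ and $I_2$ lie in $\frac12+\Z$, and whose other entries are integers. We call it \emph{convergent} if $\cut_m(I)>2$ whenever $2\leq|I|\leq r+s-2$.

A weighting defines the multivalued form
\[
\prod_{2\leq i<j}(u_j-u_i)^{-m_{ij}}\,du_4\wedge\dots\wedge du_{r+s},
\]
whose character is $K_{r,s}$. Because the row sums are $2$, this form does not depend, up to a constant, on which three points are normalized. Let the points of $I$ collide at scale $t$. The Jacobian contributes $t^{|I|-2}$, so the order of the form along $D_I$ is
\[
|I|-2-\sum_{i<j\text{ in }I}m_{ij}=\tfrac12\cut_m(I)-2.
\]
The boundary has normal crossings, so the form is square integrable exactly when $m$ is convergent. By Lemma~\ref{lem: forms}, it suffices to construct convergent weightings. The operation in the next lemma is modelled on Thomae's formula for the fourth power of a theta constant.

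\begin{lemma}\label{lem: enlarge}
Let $m$ be a weighting of type $(2p,s)$ with $p,s\geq2$, and write $I_1=B_1\sqcup B_2$ with $|B_1|=|B_2|=p$. Suppose that every $J$ with $2\leq|J|\leq2p+s-2$ satisfies
\begin{equation}\label{eqn: star}
\cut_m(J)>2,\qquad\text{or}\qquad\cut_m(J)>0\ \text{ and }\ \big||J\cap B_1|-|J\cap B_2|\big|\geq2.
\end{equation}
Then there is a convergent weighting of type $(2p,s+2p-2)$.
\end{lemma}

\begin{proof}
Add to $I_2$ two new sets $E_1,E_2$, each of size $p-1$, and extend $m$ by zero. Define $\theta_{ij}=-1$ if $i\neq j$ lie in the same one of the sets $B_1,B_2,E_1,E_2$. Define $\theta_{ij}=\frac12$ between $I_1$ and $E_1\cup E_2$, and $\theta_{ij}=0$ otherwise. The row sums of $\theta$ are $0$ at the old indices and $2$ at the new ones. So $m+\theta$ is a weighting of the required type.

Let $I$ meet $B_1,B_2,E_1,E_2$ in $k_1,k_2,l_1,l_2$ elements, and put $k=k_1+k_2$ and $l=l_1+l_2$. Then
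\begin{align*}
\cut_\theta(I)&=2l-kl+\sum_{i=1,2}\big(k_i(k_i-1)+l_i(l_i-1)\big)\\
&=\tfrac12\big((k-l-1)^2+(k_1-k_2)^2+(l_1-l_2)^2-1\big).
\end{align*}
The sum of the three squares is odd. Hence $\cut_\theta(I)\geq0$ always, and $\cut_\theta(I)\geq2$ if $|k_1-k_2|\geq2$.

Now suppose that $I$ and its complement have at least two elements each, and let $J$ be the set of old indices in $I$. If $2\leq|J|\leq2p+s-2$, then \eqref{eqn: star} gives $\cut_{m+\theta}(I)>2$. Otherwise, after passing to the complement, we may assume $|J|\leq1$. If $J$ is empty, then $k=0$ and $l\geq2$, so $\cut_\theta(I)\geq4$. If $|J|=1$, then $\cut_m(J)=2$. In this case $k\leq1\leq l$, and the formula gives $\cut_\theta(I)>0$.
\end{proof}

\begin{lemma}\label{lem: trees}
For every $p\geq2$ there is a weighting of type $(2p,2)$ satisfying \eqref{eqn: star}.
\end{lemma}

\begin{proof}
Write $I_2=\{y,y'\}$. On each $B_i$ choose a tree whose vertices have degree $1$ or $3$, except for a single vertex $v_i$ of degree $2$ when $p$ is odd. Put $m_{ij}=1$ on the edges of the trees, and $m_{xy}=m_{xy'}=1-\frac12\deg x$ for vertices $x$ of odd degree. When $p$ is odd, put also
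\[
m_{v_1y}=m_{v_2y'}=\tfrac12,\qquad m_{v_1y'}=m_{v_2y}=-\tfrac12.
\]
All other entries are zero. The sum of $1-\frac12\deg x$ over a tree is $1$, so all row sums are $2$.

Condition \eqref{eqn: star} is invariant under complement, so we may assume $y'\notin J$.

\emph{Case (a): $y\notin J$.} Then $\cut_m(J)$ is twice the number of components of the forest induced on $J$. If there is only one component, then $J$ lies in one $B_i$, and the second alternative in \eqref{eqn: star} holds.

\emph{Case (b): $y\in J$.} Then $J_1=J\cap I_1$ is a non-empty proper subset of $I_1$. Let $\partial$ be the number of tree edges with exactly one end in $J_1$. Counting degrees gives
\[
\cut_m(J)=2+\partial-\mathbf 1_{v_1\in J}+\mathbf 1_{v_2\in J}>0,
\]
where the last two terms are absent for even $p$. Suppose that this number is at most $2$. If $\partial=0$, then $J_1$ is $B_1$ or $B_2$. Otherwise $\partial=1$, $v_1\in J$ and $v_2\notin J$. If the edge that is cut lies in $B_1$, then $J$ misses $B_2$ and contains $v_1$ and one of its neighbours. If it lies in $B_2$, then $J$ contains $B_1$ and misses $v_2$ and one of its neighbours. In each case the second alternative in \eqref{eqn: star} holds.
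\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: bipartite}]
We construct a convergent weighting by induction on $r+s$. If $r=s$, combine Lemmas~\ref{lem: trees} and~\ref{lem: enlarge}. Otherwise we may assume $r<s$. Then $s-r+2\geq4$, so there is a convergent weighting of type $(r,s-r+2)$, and Lemma~\ref{lem: enlarge} applies to it.
\end{proof}

\subsection{Representations with few local invariants}

\begin{lemma}\label{lem: Euler}
There is a constant $c_N$ such that every non-cuspidal irreducible representation $\rho$ of $P$ with finite image satisfies $\dim\rho\leq c_N\sum_I\dim\rho^{\tau_I}$.
\end{lemma}

\begin{proof}
Let $j\colon U\to\overline M_{0,N}$ be the inclusion and $D$ the boundary. There are exact sequences
\[
H^i_c(U,\rho)\longrightarrow H^i(U,\rho)\longrightarrow H^i(D,Rj_*\rho).
\]
The first map vanishes for $i\neq d$ because $U$ is affine, and for $i=d$ by hypothesis. The Euler characteristic of $U$ is $\pm d!$, so $d!\,\dim\rho\leq\dim H^*(D,Rj_*\rho)$.

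At a point lying on exactly $k$ boundary divisors, one of which is $D_I$, the stalk of $Rj_*\rho$ has cohomology $H^*(\Z^k,\rho)$. Since $\rho$ has finite image, its dimension is $2^k\dim\rho^{\Z^k}\leq2^d\dim\rho^{\tau_I}$. Fix a finite triangulation of $D$ compatible with the strata. Then $\dim H^*(D,Rj_*\rho)$ is at most the sum of these dimensions over the open simplices.
\end{proof}

\section{Computation of the span of the hyperelliptic classes}\label{sec: span}

\subsection{Strategy}

Let $\Gamma$ be normal, and give $\CC^{X_\Gamma}$ the Hermitian product for which the point masses $\delta_x$ are orthonormal. The orthogonal projector $\Pi$ onto $\Rel_\Gamma^\perp$ commutes with the transitive action of $\Mod_g$, so its diagonal entries are all equal. Taking the trace gives
\begin{equation}\label{eqn: projector}
1-\varepsilon(\Gamma)=\|\Pi\delta_{x_0}\|^2.
\end{equation}
We must therefore approximate $\delta_{x_0}$ by functions orthogonal to all relations. Proposition~\ref{prop: test} provides such functions, supported on the orbit $Px_0$. For deep covers they suffice. In level two we must also average them over the stabilizer of $x_0$.

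\subsection{Deep covers}

\begin{proof}[Proof of Theorem \ref{thm: deep}]
Let $O=Px_0$. Write $\CC^O=E\oplus E'$, where $E$ is the sum of the cuspidal isotypic components and $E'$ is the sum of the others. By Proposition~\ref{prop: test}, the restriction to $O$ of a relation lies in $E'$. So $E\subseteq\Rel_\Gamma^\perp$. The projection of $\delta_{x_0}$ to $E$ has squared norm $\dim E/|O|$, because $P$ is transitive on $O$. By \eqref{eqn: projector} and Lemma~\ref{lem: Euler},
\[
\varepsilon(\Gamma)\leq\frac{\dim E'}{|O|}\leq c_N\sum_I\frac{\#\{\text{orbits of }\tau_I\text{ on }O\}}{|O|}.
\]
It remains to show that these orbits have length at least $e$. Suppose that $\tau^k$ fixes $x_0$, where $k>0$ and $\tau$ is conjugate to $\tau_I$. By \eqref{eqn: twist}, we have $T_c^k\iota T_c^{-k}=\gamma\iota\gamma^{-1}$ for some $\gamma\in\Gamma$. Hence
\[
(T_cT_{\iota c}^{-1})^k=T_c^k\iota T_c^{-k}\iota=\gamma\cdot\iota\gamma^{-1}\iota\in\Gamma.
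\]
The curves $c$ and $\iota c$ are non-separating, and together they cut $S$ into pieces of genus $|I|-1\geq1$ and $N-|I|-1\geq1$. So $T_cT_{\iota c}^{-1}$ is a bounding pair map, and $k\geq e$. We can take $C_g=2^Nc_N$.

The last assertion holds because bounding pair maps have infinite order and form finitely many conjugacy classes.
\end{proof}

\subsection{The orbit of a component in level two}\label{subsec: orbit}

From now on the level is two, and we write $\Rel$ for the space of relations. Let $W$ be the set of the $2N$ fixed points of $\iota$. We identify $V=H_1(S,\F_2)$ with the group of even subsets of $W$ modulo complement. The pairing is the parity of the intersection, and the stabilizer of $x_0$ in $\Sp(V)$ is $\mathfrak S_W$. Let $\Sigma(x_0)\subset V$ be the set of classes of subsets with two elements. For $\gamma\in\Sp(V)$ put $\Sigma(\gamma x_0)=\gamma\Sigma(x_0)$.

The class $a_i\in V$ of $\alpha_i$ is the pair of fixed points on $\alpha_i$. These pairs form a perfect matching $\ba$ of $W$. By \eqref{eqn: twist}, the group $P$ acts on $V$ by products of transvections along the isotropic subspace spanned by the $a_i$. These transvections are commuting involutions, so the action factors through $A_N$. The transvection along $a_i$ is a transposition of $W$, and fixes $x_0$. It follows that the class in \eqref{eqn: A} of a graph $h$ acts by
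\begin{equation}\label{eqn: beta}
hx_0=\beta_hx_0,\qquad\text{where}\quad\beta_h(v)=v+\sum_{i\neq j}h_{ij}\langle v,a_i\rangle a_j.
\end{equation}
Indeed, for a single edge $ij$, the map $\beta_h$ is the product of the transvections along $a_i+a_j$, $a_i$ and $a_j$. Each $\beta_h$ is an involution fixing all the $a_i$. In particular,
\begin{equation}\label{eqn: contains}
\ba\subset\Sigma(x)\quad\text{for every }x\in O:=A_Nx_0.
\end{equation}

Call two vertices $i\neq j$ \emph{twins} for $h$ if $h_{ik}+h_{jk}$ does not depend on $k\notin\{i,j\}$. This property depends only on the class of $h$ in $A_N$.

\begin{lemma}\label{lem: twins}
Let $h\in A_N$.
\begin{itemize}
\item[(a)] A pair formed by a point of $a_i$ and a point of $a_j$, with $i\neq j$, lies in $\Sigma(hx_0)$ only if $i$ and $j$ are twins.
\item[(b)] Let $F$ be a graph on $[N]$ whose edges are pairs of twins. Then $h$ has a representative which is invariant under all permutations preserving each component of $F$. If $F$ is connected, then $h=0$.
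\item[(c)] If $hx_0=x_0$, then $h=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $v$ be the pair. Then $\beta_h(v)=v+\sum_k(h_{ik}+h_{jk})a_k$ must lie in $\Sigma(x_0)$. This subset meets $a_i$ and $a_j$ in one point each. So it contains either none or all of the other $a_k$.

(b) We may replace $F$ by a spanning forest. Adding the star at $l$ changes the constant value of $h_{ik}+h_{jk}$ exactly when $l\in\{i,j\}$. Since $F$ has no cycles, we can add stars so that this constant is zero on every edge of $F$. The representative is then invariant under the corresponding transpositions. If $F$ is connected, it is the empty graph or the complete graph.

(c) By (a), all pairs of vertices are twins, and we apply (b).
\end{proof}

\subsection{An estimate for random matchings}

Let $\bb$ be another perfect matching of $W$. Contracting each pair $a_i$ to a vertex turns $\bb$ into a disjoint union of cycles on $[N]$, where cycles of length $1$ and $2$ are allowed. Let $c(\bb)$ be the number of cycles. Let $A(\bb)\subseteq A_N$ be the subgroup of classes of graphs that are invariant under all permutations preserving each cycle. Such a graph is complete or empty inside each cycle, and complete or empty between any two cycles. Lemma~\ref{lem: twins} gives
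\begin{equation}\label{eqn: implies}
\bb\subset\Sigma(hx_0)\ \Longrightarrow\ h\in A(\bb).
\end{equation}
We call the vertices $N-1$ and $N$ \emph{special}, and the others \emph{ordinary}. Restriction to the ordinary vertices is a homomorphism $\mathrm{res}\colon A_N\to A_{N-2}$. It is the map induced by forgetting the last two points.

\begin{lemma}\label{lem: random}
Let $N\geq8$ and let $\bb$ be uniformly random. Uniformly in $h'\in A_{N-2}$, we have
\[
\EE\,\#\{h\in A(\bb):h\neq0,\ \mathrm{res}(h)=h'\}=O(N^{-1/2}).
\]
\end{lemma}

\begin{proof}
We first record three facts. Reveal the edges of $\bb$ one at a time, following the cycles. When $i$ edges remain, the next one closes a cycle with probability $1/(2i-1)$, whatever happened before. This gives the first two facts.
\begin{itemize}
\item[(i)] A given vertex lies on a cycle of length at most $3$ with probability $O(1/N)$.
\item[(ii)] We have $\EE\,z^{c(\bb)}=\prod_{i=1}^N\frac{z+2i-2}{2i-1}$. Hence $\EE\,2^{c(\bb)}=O(N^{1/2})$ and $\EE\,4^{c(\bb)}=O(N^{3/2})$.
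\item[(iii)] A given set of $k$ vertices, with $0<k<N$, is a union of cycles with probability
\[
\frac{(2k-1)!!\,(2N-2k-1)!!}{(2N-1)!!}\leq\frac1{2N-1}.
\]
\end{itemize}
Let $A_0(\bb)$ be the kernel of $\mathrm{res}$ on $A(\bb)$. The number in the statement is at most $|A_0(\bb)|-1$, plus $1$ if $h'$ is a non-zero element of $\mathrm{res}(A(\bb))$. We bound the two terms separately.

Suppose that $h'\neq0$. By Lemma~\ref{lem: twins}(b) for $N-2$ vertices, the graph of pairs of twins for $h'$ is disconnected. Fix one of its components $B$. If $h'\in\mathrm{res}(A(\bb))$, then any two ordinary vertices on the same cycle are twins for $h'$. So $B$, together with some set of special vertices, is a union of cycles. By (iii), this has probability at most $4/(2N-1)$.

Now let $h\in A_0(\bb)$, and represent it by an invariant graph. After adding the complete graph if necessary, its restriction to the ordinary vertices is a sum of stars. That is, it consists of all the edges between some set $B$ of ordinary vertices and its complement. Two ordinary vertices on the same cycle lie on the same side, since otherwise a third ordinary vertex would be adjacent to exactly one of them. Add the stars at all the vertices of the cycles that meet $B$. We obtain an invariant representative with no edges between ordinary vertices.

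Let $j\in\{0,1,2\}$ be the number of cycles with no ordinary vertex. Our representative can have edges between two different cycles only if one of them is among these $j$. It can have edges inside a cycle only if that cycle contains a special vertex and at most one ordinary vertex. Hence
\[
|A_0(\bb)|\leq4\cdot2^{j\,c(\bb)},
\]
and $A_0(\bb)=0$ unless a special vertex lies on a cycle of length at most $3$.

By (i), the matchings with $j=0$ contribute $O(1/N)$ to $\EE(|A_0(\bb)|-1)$. A given non-empty set of special vertices forms a cycle with probability $O(1/N)$, and both special vertices form loops with probability $O(1/N^2)$. Conditionally on any one of these events, the rest of the matching is uniform. By (ii), the matchings with $j=1$ contribute $O(N^{-1}N^{1/2})$, and those with $j=2$ contribute $O(N^{-2}N^{3/2})$.
\end{proof}

\subsection{Conclusion of the computation}

\begin{proof}[Proof of Theorem \ref{thm: level two}]
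By enlarging $C$, we may assume $N\geq8$. Let $\cG$ be the set of cuspidal characters $\chi_0\psi$ given by Proposition~\ref{prop: many}, so that $|\cG|\geq\delta|A_{N-2}|$. For $h\in A_N$ put
\[
\mu(h)=\frac1{|\cG|}\sum_{\chi\in\cG}\chi(h).
\]
Then $\mu(0)=1$, and $\mu(h)^2=\nu(\mathrm{res}(h))$ for a function $\nu$ on $A_{N-2}$. By orthogonality of characters,
\begin{equation}\label{eqn: Parseval}
\sum_{h'\in A_{N-2}}\nu(h')=\frac{|A_{N-2}|}{|\cG|}\leq\frac1\delta.
\end{equation}
By Proposition~\ref{prop: test}, the function $\phi_0=\sum_h\mu(h)\delta_{hx_0}$ is orthogonal to $\Rel$. Since $\Rel$ is invariant, so is the average
\[
\phi=\EE_\sigma(\sigma\phi_0)
\]
over $\sigma\in\mathfrak S_W$. The points $hx_0$ are distinct by Lemma~\ref{lem: twins}(c), so $\phi_0(hx_0)=\mu(h)$ and $\phi(x_0)=1$.

Averaging is an orthogonal projection, so $\|\phi\|^2=\EE_\sigma\langle\phi_0,\sigma\phi_0\rangle$. The point $x_0$ contributes $1$. At the other points of $O\cap\sigma O$ we use the inequality $|ab|\leq(a^2+b^2)/2$, together with the symmetry $\sigma\leftrightarrow\sigma^{-1}$. This gives
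\[
\|\phi\|^2\leq1+\sum_{h\neq0}\mu(h)^2\,\Pr(hx_0\in\sigma O).
\]
The matching $\bb=\sigma\ba$ is uniformly random. If $hx_0\in\sigma O$, then $\bb\subset\Sigma(hx_0)$ by \eqref{eqn: contains}, and so $h\in A(\bb)$ by \eqref{eqn: implies}. Group the terms according to $\mathrm{res}(h)$. Lemma~\ref{lem: random} and \eqref{eqn: Parseval} then give
\[
\|\phi\|^2\leq1+O(N^{-1/2}).
\]
Finally, $1=\langle\delta_{x_0},\phi\rangle=\langle\Pi\delta_{x_0},\phi\rangle$. By \eqref{eqn: projector} and the Cauchy--Schwarz inequality,
\[
1-\varepsilon\geq\|\phi\|^{-2}\geq1-O(g^{-1/2}).
\]
The statement in the Chow ring follows by applying the cycle class map. The statement in even level follows because pullback along a finite cover is injective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: Betti}]
We have $|\Sp_{2g}(\F_2)|=2^{2g^2+g+O(1)}$, so the lower bound follows from Theorem~\ref{thm: level two}. For the upper bound, the cohomology of $\cM_g[2]$ injects into that of its universal curve. The orbifold $\cM_{g,1}$ has a cell decomposition indexed by ribbon graphs with one face and at most $6g-3$ edges \cite{Har86}. Such a graph is obtained by pairing the sides of a polygon, so there are $2^{O(g\log g)}$ cells. At most $|\Sp_{2g}(\F_2)|$ cells of the level two cover lie over each of them.
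\end{proof}

\section{Application: Prym pairs and spin curves of odd genus}\label{sec: Prym}

We work on $\cM_g[2]$, since pullback to it is injective. Put $\mathsf H=\sum_{x\in X}[\cH_x]$. This class is non-zero in cohomology. Indeed, $\lambda_g\lambda_{g-1}$ has non-zero integral over $\overline\cH_g$ \cite{FP00}, and it vanishes on the normalization of the boundary of $\overline\cM_g$. By \cite[Corollaire 8.2.8]{Del74}, every class on $\overline\cM_g$ that restricts to zero on $\cM_g$ is pushed forward from that normalization.

Each non-zero $\eta\in V$ defines a map $\cM_g[2]\to\cR_g$. It sends $\cH_{\gamma x_0}$ to $\RH_g^n$ exactly when $\gamma^{-1}\eta$ is the class of a subset of $W$ with $2n$ elements.

\begin{lemma}\label{lem: relations}
For every function $e\colon V\smallsetminus\{0\}\to\Q$, we have in $\CH^{g-2}(\cM_g[2])$
\[
\sum_{x\in X}\Big(\sum_{v\in\Sigma(x)}e(v)\Big)[\cH_x]=\frac{(g+1)(2g+1)}{4^g-1}\Big(\sum_{v\neq0}e(v)\Big)\,\mathsf H.
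\]
\end{lemma}

\begin{proof}
The class $[\RH_g^1]$ is pulled back from $\cM_g$; we recall the argument of \cite[Lemma 2.3]{CR26b}. A point $p\in C$ is a base point of $\omega_C\otimes\eta$ if and only if $\eta=\cO_C(q-p)$ for some $q$. In that case $C$ is hyperelliptic and $p,q$ are Weierstrass points. On the universal curve over $\cR_g$, this locus is the zero locus of a section of a bundle of rank $g-1$, and it has codimension $g-1$. Since $\eta$ is torsion, Grothendieck--Riemann--Roch shows that the rational Chern classes of this bundle come from $\cM_{g,1}$. The top one pushes forward to a positive multiple of $[\RH_g^1]$.

Consequently the class $z_v=\sum_{x\,:\,v\in\Sigma(x)}[\cH_x]$ does not depend on $v\neq0$. Summing over $v$ gives $(4^g-1)z_v=\binom{2g+2}2\mathsf H$. The lemma follows by linearity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Prym}]
Taking for $e$ the indicator function of $\eta$ gives \eqref{eqn: first}. Next take $e(v)=(-1)^{\langle\eta,v\rangle}$, whose sum over $v\neq0$ is $-1$. If $\cH_x$ maps to $\RH_g^n$, then
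\[
\sum_{v\in\Sigma(x)}e(v)=\binom{2N}2-2\cdot2n(2N-2n)=2(N-2n)^2-N.
\]
Together with \eqref{eqn: first}, this gives \eqref{eqn: second}. For $g\geq5$ the two relations are independent: the coefficients of $[\RH_g^2]$ and $[\RH_g^3]$ agree in the first and differ in the second.

Now let $g\geq5$ be odd, so that $N$ is even. Suppose that $\sum c_n[\RH_g^n]=0$ in cohomology. Define an even function $G$ on the integers $|j|\leq N/2-1$ by
\[
G(j)=c_{N/2-|j|}.
\]
Write $[N]=I_1\sqcup I_2$, where $r=|I_1|$ and $s=|I_2|$ are even and at least $4$. Let $\eta\subset W$ consist of one point of $a_i$ for each $i\in I_1$. Pull the relation back along the map defined by $\eta$, obtaining $f\in\Rel$.

For a graph $h$ and $j\in I_2$, put $\epsilon_j=\sum_{i\in I_1}h_{ij}\in\F_2$, and let $k$ be the number of $j\in I_2$ with $\epsilon_j=1$. By \eqref{eqn: beta}, the subset $\beta_h(\eta)$ meets each $a_i$ with $i\in I_1$ in one point, and contains exactly $k$ of the other pairs. So it has $r+2k=N+2(k-s/2)$ elements, and
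\[
f(hx_0)=G(k-s/2).
\]
The character $K_{r,s}$ takes the value $(-1)^k$ on $h$, and it is cuspidal by Proposition~\ref{prop: bipartite}. As $h$ runs over all graphs, the vector $(\epsilon_j)$ is uniformly distributed in $\F_2^s$. Proposition~\ref{prop: test} therefore gives
\begin{equation}\label{eqn: differences}
\sum_{k=0}^s(-1)^k\binom sk\,G(k-s/2)=0\qquad\text{for }s=4,6,\dots,N-4.
\end{equation}
The equation with index $s$ expresses $2G(s/2)$ in terms of $G(0),\dots,G(s/2-1)$. Hence a solution of \eqref{eqn: differences} is determined by $G(0)$, $G(1)$ and $G(N/2-1)$. The constant function $1$ is a solution, but it is not a relation, because $\mathsf H\neq0$. So the space of relations in cohomology has dimension at most $2$. It is therefore spanned by \eqref{eqn: first} and \eqref{eqn: second}, which hold in the Chow ring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: spin}]
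A theta characteristic $\theta$ defines the quadratic form $q(v)=h^0(\theta\otimes v)+h^0(\theta)\bmod2$ on $V$. This identifies theta characteristics with the set $\mathcal Q$ of quadratic refinements of the pairing. The sum of $(-1)^{q(v)}$ over $v\neq0$ is $\pm2^g-1$, according to the parity of $\theta$.

On a hyperelliptic curve, the theta characteristics with $h^0=k$ correspond to the partitions of $W$ into two parts of sizes $N-2k$ and $N+2k$, and $V$ acts by symmetric difference \cite[Chapter IIIa, \S6]{Mum84}. So a pair $v$ has $q(v)=0$ exactly when it meets both parts. The sum of $(-1)^{q(v)}$ over all pairs is thus
\[
2(N^2-4k^2)-\binom{2N}2=N-8k^2.
\]
Lemma~\ref{lem: relations} with $e=(-1)^q$ now gives \eqref{eqn: spin}. For $g\geq5$, at least two values of $k$ of each parity occur, so both relations are non-trivial.

A finite $\Sp(V)$-set $Y$ defines a cover of $\cM_g$, and the space of relations on that cover is $(\Rel\otimes\CC^Y)^{\Sp(V)}$. The functions $(-1)^q$, for $q\in\mathcal Q$, form a basis of $\CC^V$ which is permuted by $\Sp(V)$. So $\CC^{\mathcal Q}\cong\CC^V$ as representations. It follows that the spaces of relations on $\cS_g^+\sqcup\cS_g^-$ and on $\cM_g\sqcup\cR_g$ have the same dimension. For odd $g\geq5$ this dimension is $2$, by Theorem~\ref{thm: Prym}.
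\end{proof}

\begin{remark}\label{rmk: even}
When $g$ is even, $N$ is odd, and no complete bipartite graph on $[N]$ has all its degrees even. The argument above then gives no condition on the coefficients $c_n$. For $g\leq6$, relations \eqref{eqn: first} and \eqref{eqn: second} already force all the classes $[\RH_g^n]$ to be proportional. For even $g\geq8$ we do not know whether there are further relations.
\end{remark}

\end{document}
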